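# Helical non-Hermitian superfluids in the dissipative asymmetric Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-Hermitian (NH) attractive Hubbard model with hopping asymmetry $\delta$ and two-body loss rate $\gamma$ on the $d$-dimensional hypercubic lattice. Earlier work on zero-momentum pairs concluded that the asymmetry leaves the superfluid unchanged. We show that, within the same NH BCS theory, the zero-momentum state is never the effective ground state when both $\delta$ and $\gamma$ are nonzero. A helical state has a lower real energy, and we determine its pair momentum at weak asymmetry and at strong coupling. We also prove that the zero-momentum gap equation has at most one solution, and obtain the boundary of the normal state and its singularities analytically for every $d$. Finally, without any mean-field approximation, we prove that the ground-state energy per site has a nonanalytic part of at least order $\gamma^2$ somewhere in every interval of asymmetries, as the helical theory predicts.

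## I. Introduction

Particle loss can be engineered in optical lattices, and the evolution conditioned on the absence of loss events is generated by a NH Hamiltonian [1,2]. Two-body loss makes the interaction complex. The resulting NH BCS theory [3] predicts a normal (N) state, a superfluid (S) state, and a metastable dissipation-induced superfluid (DS) state. The boundary of the N state is known analytically for a constant density of states (DOS) [3,4] and numerically on several lattices [3,5]. The two-particle problem with pure loss has also been solved [6].

Collective one-body loss provides a second kind of non-Hermiticity, the asymmetric hopping of Hatano and Nelson [7]. Takemori, Yamamoto, and Koga [8] combined the two. For pairs of zero total momentum, they found that the asymmetry drops out of the gap equation and the condensation energy. They also observed numerically that singularities of the DOS leave marks on the phase boundary. Later work obtained an effect of the asymmetry by giving it opposite signs for the two spins [9,10]. However, spin-independent asymmetric hopping already breaks inversion symmetry, which is known to favor finite pair momentum in Hermitian superconductors in a magnetic field [11,12]. Is the superfluid still insensitive to the asymmetry when the pairs may choose their momentum?

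We show that it is not. The two dissipations together produce a term in the real part of the energy that is linear in the pair momentum, and its coefficient never vanishes. Hence an arbitrarily weak asymmetry makes the superfluid helical and enlarges the S region.

Section II defines the model. Section III develops the NH BCS theory with finite pair momentum, and Sec. IV determines the phase boundaries in any dimension. Section V gives two exact results for the full Hubbard Hamiltonian, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Model

We take a periodic hypercubic lattice with $N=L^d$ sites, where $L\ge4$ is even, and $N/2$ fermions of each spin. Up to a constant, the effective Hamiltonian of Ref. [8] is

$$
H=-t\sum_{\mathbf r,j,\sigma}\left[(1+\delta)c^\dagger_{\mathbf r\sigma}c_{\mathbf r+\mathbf e_j\sigma}+(1-\delta)c^\dagger_{\mathbf r+\mathbf e_j\sigma}c_{\mathbf r\sigma}\right]-U\sum_{\mathbf r}\left(n_{\mathbf r\uparrow}-\tfrac12\right)\left(n_{\mathbf r\downarrow}-\tfrac12\right).\tag{1}
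$$

Here $0\le\delta\le1$ and $U=U_1+i\gamma/2=|U|e^{i\theta}$, with $U_1>0$ and $\gamma\ge0$. The dispersion is

$$
\xi_{\mathbf k}=\epsilon_{\mathbf k}-2it\delta\sum_j\sin k_j,\qquad \epsilon_{\mathbf k}=-2t\sum_j\cos k_j.\tag{2}
$$

As in Refs. [3,8], the effective ground state is the state whose energy has the lowest real part. In Secs. III and IV we take $L\to\infty$ and write $\langle\cdot\rangle$ for the Brillouin-zone average. The energy per site of the N state is $e_N=-\langle|\epsilon_{\mathbf k}|\rangle$.

## III. NH BCS theory with finite-momentum pairs and the effect of the asymmetry

### A. Gap equation

We decouple the interaction with the left-right expectation values of Ref. [3], allowing a plane-wave modulation:

$$
-U\,{}_L\langle c_{\mathbf r\downarrow}c_{\mathbf r\uparrow}\rangle_R=\Delta e^{2i\mathbf q\cdot\mathbf r},\qquad
-U\,{}_L\langle c^\dagger_{\mathbf r\uparrow}c^\dagger_{\mathbf r\downarrow}\rangle_R=\Delta e^{-2i\mathbf q\cdot\mathbf r}.\tag{3}
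$$

The pair momentum is $2\mathbf q$, with $|q_j|\le\pi/2$. In the basis $(c_{\mathbf q+\mathbf k\uparrow},c^\dagger_{\mathbf q-\mathbf k\downarrow})$, the mean-field matrix is

$$
\begin{pmatrix}\xi_{\mathbf q+\mathbf k}&\Delta\\ \Delta&-\xi_{\mathbf q-\mathbf k}\end{pmatrix}
=\begin{pmatrix}s_{\mathbf k}&\Delta\\ \Delta&-s_{\mathbf k}\end{pmatrix}+w_{\mathbf k}\hat I,\tag{4}
$$

where

$$
s_{\mathbf k}=-2\sum_j\tau_j\cos k_j,\qquad \tau_j=t(\cos q_j+i\delta\sin q_j),\qquad
w_{\mathbf k}=2t\sum_j(\sin q_j-i\delta\cos q_j)\sin k_j.\tag{5}
$$

At $\mathbf q=0$ the asymmetry multiplies only the identity matrix, which is the observation of Ref. [8]. At $\mathbf q\neq0$ it also makes the effective hoppings $\tau_j$ complex.

The quasiparticle energies are $E_{\mathbf k}\pm w_{\mathbf k}$, with $E_{\mathbf k}=(s_{\mathbf k}^2+\Delta^2)^{1/2}$. We call a solution *gapped* if

$$
\operatorname{Re}E_{\mathbf k}>|\operatorname{Re}w_{\mathbf k}|\quad\text{for all }\mathbf k.\tag{6}
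$$

The quasiparticle vacuum is then the unique effective ground state of its own mean-field Hamiltonian. All S and DS solutions of Ref. [8] are gapped. Choosing $\operatorname{Re}\Delta\ge0$ and evaluating Eq. (6) at $k_j=\pm\pi/2$ gives

$$
\operatorname{Re}\Delta>2t\sum_j|\sin q_j|.\tag{7}
$$

The term $w_{\mathbf k}$ does not enter the Bogoliubov transformation, and its average is zero. The gap equation and the energy per site are therefore

$$
\frac2U=G(\Delta)\equiv\left\langle\frac1{E_{\mathbf k}}\right\rangle,\qquad e=\frac{\Delta^2}{U}-\langle E_{\mathbf k}\rangle.\tag{8}
$$

The gap equation is the condition $\partial e/\partial\Delta=0$. The filling $1-\langle s_{\mathbf k}/E_{\mathbf k}\rangle$ equals one for every $\mathbf q$, because $s_{\mathbf k}$ changes sign under $k_j\to k_j+\pi$.

### B. Uniqueness of the solution

For $\operatorname{Re}\Delta>|\operatorname{Im}s|$, the root with positive real part satisfies

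$$
\frac1{\sqrt{s^2+\Delta^2}}=\int_0^{2\pi}\frac{d\omega}{2\pi}\,\frac1{\Delta-is\cos\omega}.\tag{9}
$$

Let all $\tau_j$ be real, which includes the case $\mathbf q=0$. Then $G(\Delta)=\int\rho(y)\,dy/(\Delta-iy)$, where $\rho$ is the distribution of $s_{\mathbf k}\cos\omega$.

The distribution of $\sum_j\tau_je^{ik_j}$ is rotation invariant. Thus $s_{\mathbf k}$ is distributed as $W\cos\psi$, where $W=2|\sum_j\tau_je^{ik_j}|$ and $\psi$ is an independent uniform angle. This representation was used for the two-particle problem in Ref. [6]. It gives $\rho=\langle\rho_W\rangle$, where $\rho_W$ vanishes for $|y|>W$ and otherwise equals

$$
\rho_W(y)=\frac2{\pi^2}\int_{|y|}^W\frac{dR}{\sqrt{(W^2-R^2)(R^2-y^2)}}=\frac2{\pi^2}\int_0^{\pi/2}\frac{dv}{R},\qquad R^2=y^2\cos^2v+W^2\sin^2v.\tag{10}
$$

Hence $\rho$ decreases with $|y|$, whether or not the DOS does. It is therefore a mixture of uniform distributions on intervals $[-b,b]$, with some probability measure $m(db)$. Differentiating $G$, we find

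$$
-\Delta G'(\Delta)=\int\frac{\Delta\,m(db)}{\Delta^2+b^2}=\frac12\int m(db)\left(\frac1{\Delta+ib}+\frac1{\Delta-ib}\right).\tag{11}
$$

The right side has a positive real part. So $\operatorname{Re}(dG/d\ln\Delta)<0$ on the convex strip $|\operatorname{Im}\ln\Delta|<\pi/2$, and integration along a segment shows that $G$ is one-to-one. This is an instance of the known univalence of Cauchy transforms of unimodal distributions [13].

*For real $\tau_j$ and any $d$, the gap equation has at most one solution with $\operatorname{Re}\Delta>0$, and this root is simple.*

We denote the solution at $\mathbf q=0$ by $\Delta_0$ and its energy by $e_0$. Both are analytic in $U$ and independent of $\delta$.

### C. Instability of the zero-momentum state

Since the root is simple and Eq. (6) is an open condition, $\Delta_0$ extends to an analytic family of gapped solutions at small $\mathbf q$. Stationarity in $\Delta$ and cubic symmetry give $\partial e/\partial\tau_j=e_{\rm kin}/(d\,t)$ at $\mathbf q=0$, where

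$$
e_{\rm kin}=-\left\langle\frac{\epsilon_{\mathbf k}^2}{\sqrt{\epsilon_{\mathbf k}^2+\Delta_0^2}}\right\rangle\tag{12}
$$

is the complex kinetic energy per site.

Both parts of $e_{\rm kin}$ have a fixed sign. First, $\operatorname{Re}(1/E_{\mathbf k})>0$ gives $\operatorname{Re}e_{\rm kin}<0$. Second, $\operatorname{Im}(1/E_{\mathbf k})$ has the sign of $-\operatorname{Im}\Delta_0^2$ for every $\mathbf k$. Its average is $\operatorname{Im}(2/U)$, which is negative for $\gamma>0$, so $\operatorname{Im}e_{\rm kin}>0$. Using $\partial\tau_j/\partial q_j=it\delta$ at $q_j=0$, we obtain

$$
\left.\frac{\partial\operatorname{Re}e}{\partial q_j}\right|_{\mathbf q=0}=-\frac{\delta}{d}\operatorname{Im}e_{\rm kin}<0\qquad(\delta,\gamma>0).\tag{13}
$$

*In every dimension, and at every point of the S and DS regions with $\gamma>0$, any asymmetry $\delta>0$ produces gapped helical solutions with a lower real energy than the zero-momentum state.*

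### D. Momentum of the pairs

For weak asymmetry, expanding Eq. (5) gives

$$
\operatorname{Re}(e-e_0)=\frac1d\sum_j\left(\tfrac12|\operatorname{Re}e_{\rm kin}|\,q_j^2-\delta\operatorname{Im}e_{\rm kin}\,q_j\right)+\cdots.\tag{14}
$$

The remainder is of fourth order in $(\mathbf q,\delta)$, because $\tau_j$ is invariant under $(\mathbf q,\delta)\to(-\mathbf q,-\delta)$. The Hessian is positive, so there is a unique nearby minimum. It lies at $\mathbf q=q_*(1,\dots,1)$, with

$$
q_*=\delta\,\frac{\operatorname{Im}e_{\rm kin}}{|\operatorname{Re}e_{\rm kin}|}+O(\delta^3),\qquad
\operatorname{Re}(e_*-e_0)=-\frac{\delta^2}{2}\frac{(\operatorname{Im}e_{\rm kin})^2}{|\operatorname{Re}e_{\rm kin}|}+O(\delta^4).\tag{15}
$$

Appendix A shows that, at any point with $\operatorname{Re}e_0<e_N$ and for sufficiently small $\delta$, this is the global minimum over all gapped solutions with any $\mathbf q$. At $\gamma=0$ we have $e(-\mathbf q)=e(\mathbf q)^*$, so $q_*=0$. Both dissipations are thus needed.

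For strong coupling, we fix $\theta<\pi/2$ and any $\delta<1$, and let $|U|\to\infty$. Every gapped solution then has a large $|\Delta|$ (Appendix A). Expanding Eq. (8) in $1/\Delta$ gives exactly one for each $\mathbf q$, with $\Delta=U/2+O(t^2/|U|)$ and $e=-U/4-2\sum_j\tau_j^2/U+O(t^4/|U|^3)$. The leading $\mathbf q$-dependent part of $\operatorname{Re}e$ is

$$
-\frac{t^2}{|U|}\sum_j\left[(1+\delta^2)\cos\theta\cos2q_j+2\delta\sin\theta\sin2q_j\right].\tag{16}
$$

Its minimum is unique and nondegenerate, so the global minimum satisfies

$$
\tan2q_*=\frac{\delta}{1+\delta^2}\frac{\gamma}{U_1}+O\!\left(\frac{t^2}{|U|^2}\right).\tag{17}
$$

The pair momentum can therefore be a sizable fraction of the Brillouin zone.

## IV. Phase boundaries in arbitrary dimensions

### A. Boundary of the normal state

Following Ref. [8], we define the N region by the absence of a nontrivial solution at $\mathbf q=0$. Write $G(0^++iy)=A(y)-iB(y)$ for $y>0$. Then $A=\pi\rho$, which by Eq. (10) diverges as $y\to0$ and strictly decreases on $0<y<2dt$.

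The identities $\langle\cos\epsilon_{\mathbf k}x\rangle=J_0(2tx)^d$ and $\int_0^\infty K_0(\Delta x)\cos(\epsilon x)\,dx=\pi/(2\sqrt{\epsilon^2+\Delta^2})$ for Bessel functions give

$$
G(\Delta)=\frac2\pi\int_0^\infty K_0(\Delta x)J_0(2tx)^d\,dx.\tag{18}
$$

For $d\ge2$ the integral converges absolutely and is continuous on $\operatorname{Re}\Delta\ge0$, $\Delta\ne0$. Hence

$$
A(y)=-\int_0^\infty Y_0(yx)J_0(2tx)^d\,dx,\qquad B(y)=\int_0^\infty J_0(yx)J_0(2tx)^d\,dx.\tag{19}
$$

For $d=1$ we have $G=2\mathbf K(2it/\Delta)/(\pi\Delta)$, where $\mathbf K(k)$ is the complete elliptic integral of modulus $k$. For $y<2t$, this gives $A=\mathbf K(\sqrt{1-y^2/4t^2})/(\pi t)$ and $B=\mathbf K(y/2t)/(\pi t)$.

We now find the range of $G$. By Eq. (11), $\operatorname{Re}G$ decreases strictly from $\infty$ to $0$ along each ray of the right half plane. Each ray thus contains one point with $\operatorname{Re}G=\operatorname{Re}(2/U)$. Along the curve formed by these points, Eq. (11) shows that $\operatorname{Im}G$ decreases strictly with $\arg\Delta$, starting from zero on the real axis. The curve ends at the point $iy$ with $A(y)=\operatorname{Re}(2/U)$. A solution therefore exists if and only if $-\operatorname{Im}(2/U)<B(y)$.

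One case needs separate treatment. For $d=1$ and $\operatorname{Re}(2/U)\le A(2t^-)=1/(2t)$, the curve ends at $2it$, where $G$ diverges, so a solution always exists.

*The complete boundary of the N region is the curve*

$$
U_1=\frac{2A(y)}{A(y)^2+B(y)^2},\qquad \gamma=\frac{4B(y)}{A(y)^2+B(y)^2},\qquad0<y<2dt.\tag{20}
$$

For $d\ge2$ it runs from the origin to the point $U_1=0$, $\gamma=4/B(2dt)$. For $d=1$ it returns to the origin and stays inside the disk $|U-2t|<2t$. This proves the reentrance, and the enclosed N region in one dimension, that were found numerically in Ref. [8].

### B. Singularities of the boundary

At large $x$, the integrand of Eq. (18) is a sum of terms $x^{-(d+1)/2}e^{-(\Delta-iy_n)x}$, where $y_n=2t(d-2n)$, $n=0,\dots,d$, are the van Hove energies. Each term multiplies an asymptotic series in $1/x$ whose leading coefficient is nonzero and which can be differentiated in $\Delta$.

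The integral $\int_1^\infty x^{-p}e^{-zx}dx$ is an entire function plus a nonzero multiple of $z^{p-1}$, or of $z^{p-1}\ln z$ when $p$ is an integer. Thus $A$ and $B$ are smooth away from the $y_n$. Near $y_n>0$, with $z=\Delta-iy_n$, the leading singular part is

$$
G_{\rm sing}\propto\begin{cases}z^{(d-1)/2},&d\text{ even},\\ z^{(d-1)/2}\ln z,&d\text{ odd}.\end{cases}\tag{21}
$$

For $d=3$ and $y\to2t$, the derivative $dG/dy$ diverges as $\ln|y-2t|$, with the same complex coefficient on both sides. The boundary therefore has a continuous tangent at the point described as a cusp in Ref. [8]. The tangent converges only as $1/\ln|y-2t|$, which explains why the point looks like a cusp at finite resolution.

### C. Boundary of the stable superfluid

For real $\tau_j$, eliminating $U$ from Eq. (8) gives $e=\Delta^2G/2-\langle E_{\mathbf k}\rangle$, whose derivative in $\Delta$ is $\Delta^2G'/2$. Integrating from $\Delta=0$ with Eq. (11), we find

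$$
\operatorname{Re}e+\langle|s_{\mathbf k}|\rangle=-\frac12\operatorname{Re}\Delta+\frac12\int m(db)\,b\operatorname{Re}\arctan\frac\Delta b\ \ge\ -\frac12\operatorname{Re}\Delta.\tag{22}
$$

At $\mathbf q=0$ the left side is the real part of the condensation energy. As $\Delta\to iy$, we have $\operatorname{Re}\arctan(\Delta/b)\to\pi/2$ for $b<y$, and $m$ has weight there because $\rho$ strictly decreases. Hence the zero-momentum solution next to the N region is of DS type in every dimension.

The S–DS boundary depends on the asymmetry. By Eq. (13), every point with $\gamma>0$ on the old boundary $\operatorname{Re}e_0=e_N$ has a helical solution with $\operatorname{Re}e<e_N$. That solution persists for nearby $U$, so *the S region is strictly larger for any $\delta>0$*. On the branch (15), the new boundary is

$$
\operatorname{Re}e_0-e_N=\frac{\delta^2}{2}\frac{(\operatorname{Im}e_{\rm kin})^2}{|\operatorname{Re}e_{\rm kin}|}+O(\delta^4).\tag{23}
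$$

## V. Beyond the mean-field approximation

### A. Nonanalytic ground-state energy

The two mean-field theories differ in a way that can be tested exactly. The zero-momentum energy is the real part of an analytic function of $U$. The helical correction in Eq. (15) is proportional to $\gamma^2$ at weak loss and is not.

Write $t(1\pm\delta)=t'e^{\pm\alpha}$, so that $\delta=\tanh\alpha$, and use $t'$ as the energy unit. Let $f_L(U,\alpha)$ be the lowest real part of the spectrum of Eq. (1), divided by $N$, and put $u=-f_L$.

Two properties hold when $\alpha$ is continued to $\alpha+i\phi$. First, $Nu$ is the logarithm of the spectral radius of $e^{-H}$. By Vesentini's theorem [14], this quantity is subharmonic for any analytic family of matrices, so $u$ is subharmonic on every complex line in the $(U,\alpha+i\phi)$ space. Second, $u$ has period $2\pi/L$ in $\phi$, since such a shift is a unitary gauge transformation.

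A smooth function that has the first property and is independent of $\phi$ obeys

$$
(\nabla_U^2u)\,(\partial_\alpha^2u)\ge(\partial_{U_1}\partial_\alpha u)^2,\tag{24}
$$

where $\nabla_U^2$ is the Laplacian in the complex $U$ plane.

The zero-momentum theory violates this inequality. Its left side vanishes, while at $\gamma=0$ its right side is $\delta^2(\partial_Ue_{\rm kin})^2$. The helical correction supplies $\nabla_U^2u=\delta^2(\partial_Ue_{\rm kin})^2/|e_{\rm kin}|$ at $\gamma=0$. Since $\partial_\alpha^2u=|e_{\rm kin}|+O(\delta^2)$, it turns Eq. (24) into an equality at order $\delta^2$.

Appendices B and C carry out this argument at finite $L$, with no smoothness assumption, and prove the following.

*Fix $d$ and an open interval $I\subset(0,\infty)$ of values of $\alpha$. There are positive constants $c$, $C$, $\eta_0$ and a compact interval $J\subset(0,\infty)$, all independent of $L$, with this property. Whenever $C/L\le\eta\le\eta_0$, there exist $\alpha\in I$ and $x\in J$ such that*

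$$
\sup_{|U-x|<\eta}\left|f_L(U,\alpha)-\operatorname{Re}h(U)\right|\ge c\,\eta^2\tag{25}
$$

*for every function $h$ analytic on the disk $|U-x|<\eta$.*

Thus any theory that continues the lossless energy analytically to complex $U$ makes an extensive error. The bound has the same order as the helical energy gain.

If a single simple eigenvalue had the lowest real part throughout the disk, it would itself be such an $h$. So the disk contains a level crossing. None occurs at $\gamma=0$ (Appendix B), and $U\to U^*$ conjugates the spectrum. Taking $\eta=C/L$, we find *a ground-state level crossing at a loss rate $0<\gamma<2C/L$*. This is the scale at which the pair momentum in Eq. (15) reaches the momentum spacing $2\pi/L$.

### B. Exact helical ground state

The ground state itself can be identified for $\delta=1$ and $|U|\to\infty$ at fixed $L$, $t$, and $\theta<\pi/2$. States with singly occupied sites lie higher in real energy by an amount of order $U_1$. With $b_{\mathbf r}=c_{\mathbf r\downarrow}c_{\mathbf r\uparrow}$, second-order perturbation theory gives

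$$
H\simeq-\frac{UN}4-\frac{8t^2}{U}\mathcal T,\qquad\mathcal T=\sum_{\mathbf r,j}b^\dagger_{\mathbf r}b_{\mathbf r+\mathbf e_j}.\tag{26}
$$

The matrix $\mathcal T$ is nonnegative in the basis of pair configurations. Its graph is connected, and each configuration has as many incoming as outgoing hops, so $\mathcal T$ is irreducible.

Each hop lowers the sum $Y$ of all pair coordinates by one modulo $L$. A contiguous block of pairs on a partly filled line returns to itself in $L$ hops: each pair advances once, and the leading pair then continues around to the rear. Hence the period of $\mathcal T$ is exactly $L$.

By the Perron–Frobenius theorem, the eigenvalues of largest modulus are simple and equal $\lambda_0e^{iQ}$, with $\lambda_0>0$ and $Q\in2\pi\mathbb Z/L$. Their eigenvectors are $e^{iQY}\psi_0$, where $\psi_0$ has positive entries. The corresponding shifts of the real energy are $-8t^2\lambda_0\cos(Q-\theta)/|U|$.

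*For $\theta\in2\pi\mathbb Z/L$, the effective ground state is unique at large $|U|$ and converges to $e^{i\theta Y}\psi_0$.*

Since $\psi_0$ is positive, the pair momentum distribution of this state has its unique maximum at $\theta(1,\dots,1)$. This agrees with the $\delta\to1$ limit of Eq. (17), $2q_*=\theta$, in every dimension.

## VI. Conclusions and discussions

The insensitivity to asymmetric hopping found in Ref. [8] holds for zero-momentum pairs, but fails once the pair momentum is free. With two-body loss, any asymmetry favors a helical state and enlarges the S region. We have also replaced the numerical boundary of the N region by the exact curve (20) and classified its singularities. Equation (25) and the solvable limit (26) show that the effect of the asymmetry is not an artifact of the mean-field approximation.

In the mean-field state, the momentum distribution is centered at $\mathbf q_*$, and the shift reverses with the sign of $\delta$. This offers a signature in postselected time-of-flight images. A ring geometry is needed, since with open boundaries a similarity transformation removes an asymmetry $\delta<1$ [7].

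Our global minimization covers gapped plane-wave states at half filling. Gapless or multi-momentum states might lie lower still, although they cannot restore the zero-momentum state, because of Eq. (13). Equation (25) holds at some point of $I\times J$, which may depend on $L$ and $\eta$, and it does not establish long-range order. Extending the helical theory to other fillings and to dynamics with quantum jumps remains open.

## Appendix A: Global minimum over gapped solutions

**Real hoppings.** Let $0\le\tau_j\le t$, and fix $\Delta$ with $\operatorname{Re}\Delta>0$. Then $\operatorname{Re}\langle E_{\mathbf k}\rangle=\langle g(W)\rangle$, where $g(W)$ is the average of $\operatorname{Re}(W^2\cos^2\psi+\Delta^2)^{1/2}$ over $\psi$. Inserting the weight $R^2$ in Eq. (10) gives

$$
Wg'(W)=\frac2{\pi^2}\int_{-W}^Wdy\,\operatorname{Re}\frac1{\Delta-iy}\int_0^{\pi/2}R\,dv.\tag{A1}
$$

This increases strictly with $W$. So $g(2|z|)$ is strictly subharmonic in the complex $z$ plane, and its mean over a circle has a positive derivative with respect to the radius. The average over $k_j$ is such a mean, with radius $\tau_j$. Therefore $\partial\operatorname{Re}e/\partial\tau_j<0$ for $\tau_j>0$.

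Take a solution with $\operatorname{Re}e<e_N$, and increase all $\tau_j$ linearly to $t$. The root is simple, so it can be continued, and $\operatorname{Re}e$ decreases along the way. The function $\langle|s_{\mathbf k}|\rangle$ is even and convex in each $\tau_j$, so it is at most $-e_N$. Equation (22) then gives

$$
\operatorname{Re}\Delta\ge2(e_N-\operatorname{Re}e).\tag{A2}
$$

The root cannot reach the imaginary axis. It also stays bounded, because $G\to0$ at infinity. By uniqueness it arrives at $\Delta_0$. Hence $\operatorname{Re}e\ge\operatorname{Re}e_0$, with equality only if all $\tau_j=t$.

**Complex hoppings.** For a gapped solution with $\delta<1$, Eq. (7) gives $|\operatorname{Im}s_{\mathbf k}|\le\delta\operatorname{Re}\Delta$. Put $z=\Delta-is_{\mathbf k}\cos\omega$ and $z'=\Delta-i(\operatorname{Re}s_{\mathbf k})\cos\omega$. Then $|z-z'|\le\delta\operatorname{Re}z/(1-\delta)$ and $|z|\le(1+\delta)|z'|$. By Eq. (9), the same $\Delta$ solves the gap equation with real hoppings $t\cos q_j$ and an interaction $U'$ satisfying

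$$
\left|\frac1{U'}-\frac1U\right|\le\frac{\delta(1+\delta)}{1-\delta}\operatorname{Re}\frac1U.\tag{A3}
$$

**Weak asymmetry.** Fix $U$ with $\operatorname{Re}e_0<e_N$. Consider any sequence of gapped solutions with $\delta\to0$ and $\operatorname{Re}e\le\operatorname{Re}e_0$. Equation (A3) gives $U'\to U$, so $\Delta$ stays bounded. The real part of the principal square root is continuous on the whole plane, so passing to real hoppings changes $\operatorname{Re}e$ by $o(1)$. Equation (A2) then keeps $\operatorname{Re}\Delta$ away from zero.

Every limit point is thus a solution with real hoppings and $\operatorname{Re}e\le\operatorname{Re}e_0$, and must be $(\mathbf q,\Delta)=(0,\Delta_0)$. For small $\delta$, all competing solutions therefore lie on the analytic branch (14), in the region where $\operatorname{Re}e$ is strictly convex. Its minimum (15) is global.

**Strong coupling.** At fixed $\delta<1$, Eq. (A3) gives $1/U'\to0$ as $|U|\to\infty$. For real hoppings, all $1/E_{\mathbf k}$ lie in one quadrant, so $|G|\ge\langle1/|E_{\mathbf k}|\rangle/\sqrt2$. This forces $|\Delta|\to\infty$ uniformly in $\mathbf q$.

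## Appendix B: Exact bounds on the ground-state energy

Here $\alpha$ is real and $t=\cosh\alpha$. Define $u_0=(Nt)^{-1}\sum_{\mathbf k}|\epsilon_{\mathbf k}|$. It satisfies $u_0\ge1$, since $|\epsilon_{\mathbf k}|\ge\epsilon_{\mathbf k}^2/(2dt)$.

**Real interaction.** We use Lieb's representation of a state as a matrix $\Psi$ indexed by up-spin and down-spin configurations [15]. Xu and Wei have given a related NH extension of his uniqueness theorem [16]. For real $U>0$,

$$
-H\Psi=-T\Psi-\Psi T^\dagger+U\sum_{\mathbf r}l_{\mathbf r}\Psi l_{\mathbf r},\tag{B1}
$$

where $T$ is the real hopping matrix of one spin species and $l_{\mathbf r}=n_{\mathbf r}-1/2$.

For nonzero vectors $a$ and $b$, the Dyson series expresses $a^\dagger[e^{-H}(bb^\dagger)]a$ as a sum of integrals of

$$
U^n\left|a^\dagger e^{-T}l_{\mathbf r_n}(s_n)\cdots l_{\mathbf r_1}(s_1)\,b\right|^2,\qquad l_{\mathbf r}(s)=e^{sT}l_{\mathbf r}e^{-sT}.
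$$

Suppose the sum vanishes. By analyticity in the $s_i$, we then have $a^\dagger e^{-T}Mb=0$ for all $M$ in the algebra generated by the $l_{\mathbf r}$ and $[T,l_{\mathbf r}]$. The $l_{\mathbf r}$ generate all diagonal matrices and $T$ connects all configurations, so this is the full matrix algebra, a contradiction.

Thus $e^{-H}$ maps every nonzero positive semidefinite matrix to a positive definite one. By the Perron–Frobenius theorem for such maps [17], its spectral radius is a simple eigenvalue, exceeds all others in modulus, and has an eigenmatrix $\Psi>0$. The effective ground state is therefore unique, with $-H\Psi=Nu\Psi$.

Taking the expectation of this equation in a left eigenvector of $T$ with eigenvalue $\lambda$ gives $Nu\ge-2\operatorname{Re}\lambda$. Alternatively, multiply by $\Psi^{-1}$ and take the trace. We have $\operatorname{Tr}T=0$, and $\operatorname{Tr}(\Psi^{-1}l\Psi l)\ge\operatorname{Tr}l^2$ follows from $p/p'+p'/p\ge2$ for the eigenvalues of $\Psi$. The two arguments give

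$$
u\ge u_0\cosh\alpha,\qquad u\ge U/4\qquad(U>0).\tag{B2}
$$

**Complex interaction.** The real part of any eigenvalue is at least the lowest eigenvalue of $(H+H^\dagger)/2$. This is the Hermitian Hubbard model with parameters $t$ and $U_1$. Its interaction energy per site is $-U_1/4+U_1\nu/2$, where $\nu$ is the mean density of singly occupied sites.

The hopping on one bond has norm $2t$. It has no matrix elements between states in which neither end is singly occupied. Its expectation is thus at most $4t\sqrt p$ in modulus, where $p$ is the probability that at least one end is singly occupied. By concavity, the kinetic energy per site is at least $-4dt\sqrt{2\nu}$. It is also at least $-u_0t$. Minimizing over $\nu$, we obtain

$$
u\le\frac{U_1}4+u_0\cosh\alpha,\qquad u\le\frac{U_1}4+\frac{16d^2\cosh^2\alpha}{U_1}.\tag{B3}
$$

## Appendix C: Proof of Eq. (25)

The function $u$ is continuous and is bounded on compact sets uniformly in $L$. All constants below are independent of $L$ and $\eta$.

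**Averaging over the twist.** For a smooth, compactly supported $\chi\ge0$, put $F(\phi)=\int\chi(\alpha)\,u(U,\alpha+i\phi)\,d\alpha$. Subharmonicity gives $F''\ge-\int\chi''u\,d\alpha\ge-C_1$ as a distribution. So $F+C_1\phi^2/2$ is convex. Applying this between two minima one period $2\pi/L$ apart gives $\max F-\min F\le C_1\pi^2/(2L^2)$.

Let $\bar u$ be the average of $u$ over $\phi$. Any test function is a difference of two nonnegative ones, so for every test function $\chi$,

$$
\int\chi(\alpha)\left[u(U,\alpha)-\bar u(U,\alpha)\right]d\alpha=O(L^{-2}),\tag{C1}
$$

uniformly for $U$ in compact sets.

**The convexity inequality.** Let $\mu_\eta$ be a fixed smooth radial probability density, rescaled to have compact support in $|U|<\eta$. Denote the convolutions in $U$ by $u_\eta=u*\mu_\eta$ and $\bar u_\eta=\bar u*\mu_\eta$. The function $\bar u_\eta$ is independent of $\phi$ and is subharmonic along the complex direction $(1,\lambda)$ for every real $\lambda$. Hence, as a distribution,

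$$
\left(\nabla_U^2+2\lambda\,\partial_{U_1}\partial_\alpha+\lambda^2\partial_\alpha^2\right)\bar u_\eta\ge0.\tag{C2}
$$

Since $\bar u_\eta$ is smooth in $U$, we may restrict it to real $U=x$ and integrate against nonnegative test functions $\chi_1(x)\chi_2(\alpha)$. The resulting quadratic in $\lambda$ is nonnegative, so $I_1I_3\ge I_2^2$, where

$$
I_1=\iint\chi_1\chi_2\nabla_U^2\bar u_\eta,\qquad I_2=\iint\chi_1'\chi_2'\,\bar u_\eta,\qquad I_3=\iint\chi_1\chi_2''\,\bar u_\eta.\tag{C3}
$$

Both $I_1$ and $I_3$ are nonnegative, and $I_3=O(1)$.

**The mixed term.** Choose a nonzero $\chi_2$ supported in $I$. Let $\chi_1$ rise monotonically from 0 to 1 on $[x_0,2x_0]$, stay constant, and fall monotonically to 0 on $[X,2X]$. Set $J=[x_0,2X]$ and $\eta_0=x_0/2$.

Subharmonicity gives $u_\eta\ge u$. Together with Eqs. (B2) and (B3), this yields, for $x\in J$ and $\eta\le\eta_0$,

$$
0\le u_\eta-u_0\cosh\alpha\le\frac x4,\qquad0\le u_\eta-\frac x4\le\frac{32d^2\cosh^2\alpha}{x}.\tag{C4}
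$$

We use the first bound where $\chi_1$ rises and the second where it falls. The term $x/4$ in the second bound drops out because $\int\chi_2'=0$. Therefore

$$
\iint\chi_1'\chi_2'\,u_\eta=-u_0\int\chi_2\sinh\alpha\,d\alpha+O(x_0+X^{-1}).\tag{C5}
$$

The first term is bounded away from zero because $I\subset(0,\infty)$. This is where the asymmetry enters. We fix $x_0$ small and $X$ large, so that the error is less than half of that term. By Eq. (C1), $|I_2|$ is then bounded away from zero for large $L$, and hence $I_1\ge c_1>0$.

**Conclusion.** Since $\|\nabla^2\mu_\eta\|_1=O(\eta^{-2})$, Eq. (C1) gives

$$
\iint\chi_1\chi_2\nabla_U^2u_\eta=I_1+O(L^{-2}\eta^{-2}).\tag{C6}
$$

Choose $C$ so large that $C/L\le\eta\le\eta_0$ makes $L$ large enough for the preceding step and makes this error smaller than $c_1/2$. There is then a point $(x,\alpha)\in J\times I$ with $\nabla_U^2u_\eta\ge c_2>0$.

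If $h$ is analytic on $|U-x|<\eta$, then $\operatorname{Re}h$ is harmonic, and its convolution with $\nabla^2\mu_\eta$ vanishes at $x$. Thus

$$
c_2\le\|\nabla^2\mu_\eta\|_1\sup_{|U-x|<\eta}|u+\operatorname{Re}h|,\tag{C7}
$$

which is Eq. (25).
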